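# Quantum Tomography with Nine Pauli Settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Pauli setting measures each of $n$ qubits along one of three axes, and a general state is determined only by all $3^n$ settings. Experiments and simulations suggest that very few suffice when the state has low rank. This paper shows that nine explicit settings, the same for every state, recover all but a doubly exponentially small fraction of pure states by semidefinite programming. The recovery is stable against adversarial noise, with an error that is optimal up to a numerical constant. Consequently, $O(2^n/\epsilon^2)$ copies give accuracy $\epsilon$ in trace norm, which is the rate of the best collective measurement. For almost all states of rank $r\le c\,2^n/n^6$, the same stability holds with at most $12r$ explicit bases, and $O(2^nr^2/\epsilon^2)$ copies suffice. These bases measure all but $\log_2r+O(1)$ of the qubits individually. The proofs rest on a dual certificate whose spectral gap does not depend on the dimension.

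## 1. Introduction

Suppose a laboratory can prepare a state of $n$ qubits repeatedly, and can measure each qubit along the $X$, $Y$ or $Z$ axis. A choice of one axis per qubit is a *Pauli setting*. It defines an orthonormal basis of $\mathbb C^d$, $d=2^n$, and the experiment estimates the diagonal of the density matrix in that basis. How many settings does it take to reconstruct the state?

For a general state, it takes all of them. A pure state, however, has only $2d-2$ parameters, and one setting returns $d-1$ numbers. Could a bounded number of settings be enough, even with noisy data? The lack of guarantees for such basis measurements was pointed out by Gross, Krahmer and Kueng [1]. Experiments [2] and simulations with product bases [3, 4] are encouraging. The theory we know of falls into four groups.

- *Pauli expectation values.* A state of rank $r$ is determined by $O(rd\log^2d)$ random Pauli expectations [5]; see [6] for a recent survey. This uses one number from each setting, so the number of settings is exponential.

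- *Unrestricted bases.* Few random bases suffice [7, 8]. So do five designed bases for pure states [9, 10], and $4r+1$ for generic states of rank $r$ [3]. These are not product bases.

- *Few product bases.* Generic pure states can be reconstructed from $2n+1$ product bases [11].

- *Few copies.* With Pauli settings, $d\,\mathrm{poly}(n,\log(1/\epsilon))/\epsilon^2$ copies suffice for every pure state [12]. As we shall see, any guarantee for every pure state needs exponentially many settings.

We prove that nine settings give optimal stability, and the optimal number of copies, for almost all pure states. To our knowledge, no such guarantee was known for any bounded number of product bases. We also treat higher rank.

The strategy is that of Candès and Plan [13]. They showed, for matrix completion, that the dual certificate behind exact recovery also gives stability, without any restricted isometry property. Their bound exceeds the oracle error by the square root of the dimension. Here the block structure of the certificate lets us avoid this loss.

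Section 2 describes the measurements and the certificate. Section 3 proves stability and shows that the bound is sharp. Section 4 establishes the spectral gap of the certificate, and Section 5 lists what remains open.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and trace norms of a matrix, and $|\cdot|$ for the Euclidean norm of a vector. A *state* is a positive semidefinite matrix of trace one. A *Gaussian matrix* has independent standard complex Gaussian entries. The letters $C,c$ denote positive numerical constants that may change from line to line.

## 2. Exact Tomography

Some states must be excluded. Fix fewer than $(3/2)^n$ settings, and pick an axis for each qubit at random. A given setting avoids all the chosen axes with probability $(2/3)^n$. Hence there is a choice that agrees with every setting on at least one qubit. In the eigenbases of these axes, the orthogonal vectors $|0\cdots0\rangle\pm|1\cdots1\rangle$ produce identical data. We therefore aim at states whose range is a typical subspace, and assume nothing about their eigenvalues.

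Fix $r\le d/4$. Let $D=2^k$ be the smallest power of two with $D\ge2r$, and write
$$\mathbb C^d=\mathbb C^m\otimes\mathbb C^D,\qquad m=d/D .$$
The first $n-k$ qubits are measured all along $X$, all along $Y$, or all along $Z$. This gives three bases $\{a_\alpha:\alpha\in\Omega_l\}$ of $\mathbb C^m$, $l=1,2,3$. They are mutually unbiased:
$$|a_\alpha^*a_\beta|=\mu:=m^{-1/2}\qquad(\alpha\in\Omega_l,\ \beta\in\Omega_{l'},\ l\ne l').\tag{2.1}$$
Let $\Omega$ be the disjoint union of the $\Omega_l$.

On the last $k$ qubits we use one of two families of bases.

- **Design A:** the $D+1$ joint eigenbases obtained by partitioning the nonidentity Pauli matrices into maximal commuting classes [14].
- **Design B:** all $3^k$ Pauli settings.

We measure all tensor products of a basis on the first factor with a basis on the second. The number $L$ of bases is $3(D+1)\le12r$ for Design A, and $3^{k+1}\le27r^{\log_23}$ for Design B. For $r=1$, both designs are the nine Pauli settings
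$$(\sigma,\dots,\sigma,\tau),\qquad\sigma,\tau\in\{X,Y,Z\}.$$

For Hermitian $H$, let $\mathcal A(H)\in\mathbb R^{Ld}$ list the numbers $u^*Hu$ over all vectors $u$ of these bases.

**Theorem 1.** *For either design, all but a fraction*
$$Cd\exp\bigl(-c(d/r)^{1/6}\bigr)\tag{2.2}$$
*of the $r$-dimensional subspaces $V\subset\mathbb C^d$, in the uniform measure, have the following property. Every state $\rho$ with range in $V$ is the only positive semidefinite matrix with data $\mathcal A(\rho)$.*

For pure states, (2.2) is doubly exponentially small in $n$. It remains small for all $r\le c'd/n^6$. Theorem 1 is a first consequence of the certificate below, whose quantitative strength is used in Section 3.

### 2.1 Blocks and dual certificates

For a matrix $R$ with $d$ rows and a Hermitian $d\times d$ matrix $H$, put
$$R_\alpha=(a_\alpha^*\otimes I_D)R,\qquad H[\alpha]=(a_\alpha^*\otimes I_D)H(a_\alpha\otimes I_D).$$
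In both designs, each Pauli matrix on the last $k$ qubits is diagonal in at least one basis. Expanding $H[\alpha]$ in Pauli matrices therefore gives
$$\sum_{\alpha\in\Omega}\|H[\alpha]\|_F^2\le|\mathcal A(H)|^2.\tag{2.3}$$
In particular, the data determine all the blocks $H[\alpha]$.

Let $P$ be the projection onto $V$, and $P^\perp=I-P$. For positivity constraints, the relevant notion of certificate is the following; compare [15].

**Definition 2.** A *dual certificate with gap $\gamma>0$* is a matrix $\Lambda$ in the range of $\mathcal A^*$ such that $\Lambda P=0$ and $\Lambda\succeq\gamma P^\perp$.

We realize $V$ as the range of a $d\times r$ Gaussian matrix $G$. For each $l$, the blocks $G_\alpha$, $\alpha\in\Omega_l$, are independent $D\times r$ Gaussian matrices. The three families are dependent, since each one determines the others.

Fix a numerical constant $K\ge1$ such that every $p\times r$ Gaussian matrix $z$ with $p\ge2r$ obeys
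$$\mathbb E\bigl[\|z\|^2\,1_{\|z\|>K\sqrt p}\bigr]\le e^{-p},\qquad \mathbb P\bigl(s_{\min}(z)\le2\sqrt p/K\bigr)\le\tfrac1{108},\tag{2.4}$$
where $s_{\min}$ is the smallest singular value. The first bound is the standard Gaussian norm estimate. For the second, choose $K_0$ so that $\|z\|\le K_0\sqrt p$ except with probability $1/216$. For small $s$, take a net of mesh $s/(2K_0)$ in the unit sphere of $\mathbb C^r$ with at most $(6K_0/s)^p$ points. Each point $u$ obeys $\mathbb P(|zu|\le s\sqrt p)\le(es^2)^p$. Thus $s_{\min}(z)>s\sqrt p/2$ except with probability $1/216+(6eK_0s)^p$.

For a $D\times r$ matrix $z$, let $Q(z)$ be the projection onto the orthogonal complement of its range. Set
$$\chi(z)=\min\Bigl\{1,\bigl(Ks_{\min}(z)/\sqrt D-1\bigr)_+\Bigr\},\qquad F(z)=\chi(z)Q(z),$$
and
$$\Lambda=\sum_{\alpha\in\Omega}a_\alpha a_\alpha^*\otimes F(G_\alpha).\tag{2.5}$$
By (2.3), $\Lambda$ lies in the range of $\mathcal A^*$. Also $0\preceq\Lambda\preceq3I$, and $\Lambda G=0$ because $F(z)z=0$. Only the gap is in question.

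**Theorem 3.** *There is a numerical constant $\gamma>0$ such that, except with probability (2.2),*
$$\Lambda\succeq\gamma P^\perp\qquad\text{and}\qquad\|G\|\le K\sqrt d.\tag{2.6}$$

Call $\alpha$ *regular* if $\chi(G_\alpha)>0$. Under (2.6), $\Lambda$ has rank at least $d/2$. Each regular index contributes at most $D$ to the rank, and the others contribute nothing. Hence at least $m/2$ indices are regular.

**Proof of Theorem 1.** Assume (2.6), and let $\rho'\succeq0$ have the same data as $\rho$. Then $\operatorname{tr}(\Lambda\rho')=\operatorname{tr}(\Lambda\rho)=0$, so $\rho'$ has range in $V$. Write $\rho'-\rho=GMG^*$. By (2.3), $G_\alpha MG_\alpha^*=0$ for all $\alpha$. A regular $G_\alpha$ is injective, so $M=0$. ∎

For pure states, operators of the form (2.5) come from the literature on certifying a *known* state. Huang, Preskill and Soleimanifar [16] used $2n+1$ settings and proved an inverse polynomial gap for almost all states. Coladangelo, Li, Slote and Wu [17] combined two unbiased bases and obtained a constant gap with $O(\log n)$ qubits in the second factor; see also [18] for robust certification by Pauli measurements. The idea of combining unbiased bases is taken from [17]. What Theorem 3 adds is that, with three bases, one fixed qubit suffices, and that $\log_2r+O(1)$ qubits suffice in rank $r$. This is what makes the number of settings independent of $n$.

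## 3. Stable Tomography

Suppose now that we observe
$$y=\mathcal A(\rho)+e,\qquad|e|\le\delta,$$
where $e$ may be adversarial. Let $\hat\rho$ be any solution of the convex program
$$\begin{array}{ll}\text{minimize}&|\mathcal A(\rho')-y|\\ \text{subject to}&\rho'\succeq0,\quad\operatorname{tr}\rho'=1.\end{array}\tag{3.1}$$
The program has no tuning parameter and uses no knowledge of $V$. The following is the main result of the paper.

**Theorem 4.** *Assume (2.6), which holds except with probability (2.2). Then, simultaneously for all states $\rho$ with range in $V$ and all errors $e$ with $|e|\le\delta$,*
$$\|\hat\rho-\rho\|_*\le C\sqrt d\,\delta.\tag{3.2}$$

The factor $\sqrt d$ only reflects the units. The outcome probabilities have average $1/d$. If their errors have root mean square $\epsilon/d$, the right-hand side of (3.2) is $C\sqrt L\,\epsilon$. For the nine settings, this is a constant times $\epsilon$, whatever the number of qubits.

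**Corollary 5.** *Assume (2.6), and let $\rho$ be a state with range in $V$. Measure each basis on $N/L$ copies of $\rho$, and let $y$ list the empirical frequencies. Then*
$$\mathbb E\|\hat\rho-\rho\|_*^2\le C\,dL^2/N.$$
*In particular, the mean squared error is $O(d/N)$ for the nine Pauli settings, and $O(dr^2/N)$ for Design A.*

**Proof.** In each basis, the variances of the frequencies sum to at most $L/N$. Hence $\mathbb E|e|^2\le L^2/N$. Apply Theorem 4 with $\delta=|e|$. ∎

### 3.1 Proof of Theorem 4

Put $H=\hat\rho-\rho$. As in [13], we use a cone constraint and a tube constraint. Since $\hat\rho\succeq0$ and $\rho$ is feasible for (3.1),
$$B:=P^\perp HP^\perp\succeq0,\qquad|\mathcal A(H)|\le2\delta .$$
By Theorem 1's proof we may assume $\delta>0$. Set $\Delta=2\sqrt d\,\delta$ and $w_\alpha=\|H[\alpha]\|_F$. By (2.3) and Cauchy–Schwarz,
$$\sum_\alpha w_\alpha^2\le\Delta^2/d,\qquad\sum_\alpha w_\alpha\le\sqrt{3/D}\,\Delta.\tag{3.3}$$
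With $U=G/\sqrt d$, write
$$H=UMU^*+RU^*+UR^*+B,\tag{3.4}$$
where $M$ is an $r\times r$ Hermitian matrix and $PR=0$. Since $\|U\|\le K$, it suffices to bound the trace norms of $B$, $R$ and $M$ by $C\Delta$.

*The term $B$.* The certificate annihilates $U$, so
$$\gamma\operatorname{tr}B\le\operatorname{tr}(\Lambda H)=\sum_\alpha\operatorname{tr}\bigl(F(G_\alpha)H[\alpha]\bigr)\le\sqrt D\sum_\alpha w_\alpha\le\sqrt3\,\Delta.\tag{3.5}$$

*The term $R$.* Treating $\mathcal A(B)$ as additional noise would lose a factor $\sqrt d$. We use the positivity of each block $B[\alpha]$ instead.

For regular $\alpha$, put $Q_\alpha=Q(G_\alpha)$ and $T_\alpha=U_\alpha(U_\alpha^*U_\alpha)^{-1}$. Then $Q_\alpha U_\alpha=0$, $U_\alpha^*T_\alpha=I$ and $\|T_\alpha\|\le K\sqrt m$. Taking blocks in (3.4) gives
$$\begin{aligned}
Q_\alpha B[\alpha]Q_\alpha&=Q_\alpha H[\alpha]Q_\alpha,\\
Q_\alpha R_\alpha&=Q_\alpha H[\alpha]T_\alpha-Q_\alpha B[\alpha]T_\alpha,\\
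T_\alpha^*B[\alpha]T_\alpha&=T_\alpha^*H[\alpha]T_\alpha-M-T_\alpha^*R_\alpha-R_\alpha^*T_\alpha .
\end{aligned}\tag{3.6}$$
Introduce the weight $S=\bigl((M^2)^{1/2}+(\Delta/r)I\bigr)^{-1/2}$ and the number $b=K\sqrt{d/\Delta}$. Since $mr\le d$,
$$\|SMS\|_F\le\sqrt r,\qquad\|T_\alpha S\|\le b,\qquad\|S^{-1}\|_F^2=\|M\|_*+\Delta.$$

For $A\succeq0$ and any matrices $E_1,E_2$, Cauchy–Schwarz applied to the matrices $A^{1/2}E_iE_i^*A^{1/2}$ gives
$$\|E_1^*AE_2\|_F^2\le\|E_1^*AE_1\|_F\,\|E_2^*AE_2\|_F .$$
Use this with $A=B[\alpha]$, $E_1=Q_\alpha$ and $E_2=T_\alpha S$. The identities (3.6) then yield
$$\|Q_\alpha R_\alpha S\|_F^2\le2b^2w_\alpha^2+2w_\alpha\bigl(b^2w_\alpha+\sqrt r+2b\|R_\alpha S\|_F\bigr).$$
The columns of $RS$ are orthogonal to $V$, so the gap applies a second time. Using (3.3) and $\sum_\alpha\|R_\alpha S\|_F^2=3\|RS\|_F^2$, we obtain
$$\gamma\|RS\|_F^2\le\operatorname{tr}(SR^*\Lambda RS)\le\sum_{\alpha\text{ regular}}\|Q_\alpha R_\alpha S\|_F^2\le C\Delta+C\sqrt\Delta\,\|RS\|_F .$$
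Therefore
$$\|RS\|_F^2\le C\Delta.\tag{3.7}$$

*The term $M$.* For regular $\alpha$, the last identity in (3.6) gives
$$\|M\|_*\le K^2m\bigl(\sqrt r\,w_\alpha+\operatorname{tr}B[\alpha]\bigr)+2K\sqrt m\,\|R_\alpha S\|_F\|S^{-1}\|_F .$$
Average over the regular indices, of which there are at least $m/2$. We have $\sum_\alpha\operatorname{tr}B[\alpha]=3\operatorname{tr}B$ and $\sum_\alpha\|R_\alpha S\|_F\le3\sqrt m\,\|RS\|_F$. Thus (3.3), (3.5) and (3.7) give
$$\|M\|_*\le C\Delta+C\sqrt{\Delta(\|M\|_*+\Delta)} .$$
Hence $\|M\|_*\le C\Delta$. Finally, $\|R\|_*\le\|RS\|_F\|S^{-1}\|_F\le C\Delta$. ∎

### 3.2 Comparison with ideal measurements

*Number of bases.* The states of rank $r$ form a manifold of dimension $2dr-r^2-1$, and $L$ bases return $L(d-1)$ numbers. A Lipschitz reconstruction on a set of positive measure therefore requires $L\ge r$. Design A is optimal up to a constant.

*Stability.* Consider any $L$ bases and any $V$ of dimension $r\le d/2$. Let the columns of $U$ now be an orthonormal basis of $V$. Let $R$ be a uniformly random isometry from $\mathbb C^r$ into $V^\perp$, and put $H=RU^*+UR^*$. Then $\|H\|_*=2r$, while
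$$\mathbb E|\mathcal A(H)|^2=\frac2{d-r}\sum_u|P^\perp u|^2|U^*u|^2\le\frac{4Lr}d .$$
Some $R$ thus gives $\|H\|_*\ge\sqrt{rd/L}\,|\mathcal A(H)|$. This $H$ is the commutator of $RU^*-UR^*$ with $P$, so it is tangent to a curve of rank-$r$ states through $P/r$. When $L=O(r)$ and $\delta$ is small, there are consequently two such states at distance at least $c\sqrt d\,\delta$ whose data differ by at most $\delta$. No choice of $O(r)$ bases, however entangled, improves (3.2) by more than a constant.

*Number of copies.* For a uniformly random pure state, no joint measurement of $N$ copies achieves mean infidelity below $(d-1)/(N+d)$ [19]. Between pure states, infidelity is a quarter of the squared trace-norm distance. The nine settings thus attain the rate of an unrestricted collective measurement. In rank $r$, the count $O(dr^2/\epsilon^2)$ for Design A matches the minimax rate for nonadaptive single-copy measurements [20, 21].

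## 4. The Gap of the Certificate

We now prove Theorem 3. We may assume $m\ge100$, since otherwise (2.2) can be made to exceed one. The matrix $\Lambda$ is a sum of only three block-diagonal matrices, and they are dependent. We first prove the gap on average, for test vectors that vary slowly with $G$. We then show that such vectors detect the bottom of the spectrum.

### 4.1 One block

Let $z$ be a $D\times r$ Gaussian matrix. For a random vector $\zeta$, write $\|\zeta\|_2^2=\mathbb E|\zeta|^2$. A square-integrable function $\zeta(z)\in\mathbb C^D$ has an orthogonal decomposition
$$\zeta=\zeta^0+zv+\zeta^1+\zeta^2,\qquad v\in\mathbb C^r.\tag{4.1}$$
Here $\zeta^0$ is constant, $zv+\zeta^1$ is the part of Hermite degree one, and $\zeta^2$ collects all degrees at least two. The part $\zeta^1$ is orthogonal to every function $z\mapsto zv'$.

**Lemma 6.** *With $\varepsilon^2=\mathbb E\,\zeta^*F(z)\zeta$,*
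$$\|\zeta^0\|_2^2\le\tfrac32\|\zeta^2\|_2^2+11\varepsilon^2,\qquad\|\zeta^1\|_2^2\le18\bigl(\varepsilon^2+\|\zeta^0\|_2^2+\|\zeta^2\|_2^2\bigr).$$

**Proof.** By unitary invariance and (2.4), $\mathbb EF=\kappa I$ with $\kappa=(1-r/D)\mathbb E\chi\ge0.49$. The function $F$ is even, so $F\zeta^0$ has no part of degree one. Hence
$$\mathbb E\,(\zeta^0)^*F\zeta=\kappa|\zeta^0|^2+\mathbb E\,\bigl((F-\kappa I)\zeta^0\bigr)^*\zeta^2 .$$
By Cauchy–Schwarz, the left side has modulus at most $\sqrt\kappa\,|\zeta^0|\varepsilon$. Since $F^2\preceq F$, we also have $\|(F-\kappa I)\zeta^0\|_2^2\le\kappa(1-\kappa)|\zeta^0|^2$. Thus
$$|\zeta^0|\le\sqrt{(1-\kappa)/\kappa}\,\|\zeta^2\|_2+\varepsilon/\sqrt\kappa .$$
The first claim follows from $(x+y)^2\le\frac54x^2+5y^2$.

For the second claim, let $z_j$ be the columns of $z$ and write
$$\zeta^1=\sum_j(J_jz_j+J_j'\bar z_j),\qquad\operatorname{tr}J_j=0.$$
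Multiplying a column by a phase leaves $Q$ unchanged, so all cross terms in $\mathbb E|Q\zeta^1|^2$ vanish. With $u=z_j/|z_j|$, invariance gives
$$\mathbb E[Q\mid z_j]=\frac{D-r}{D-1}(I-uu^*).$$
The fourth moments of a uniform unit vector give, for traceless $J$ and arbitrary $J'$,
$$\mathbb E|u^*Jz_j|^2=\frac{\|J\|_F^2}{D+1},\qquad\mathbb E|u^*J'\bar z_j|^2\le\frac{2\|J'\|_F^2}{D+1}.$$
It follows that $\mathbb E|Q\zeta^1|^2\ge\frac{D-r}{D+1}\|\zeta^1\|_2^2\ge\frac13\|\zeta^1\|_2^2$.

The vector $\zeta^1$ is centered Gaussian, so $\mathbb E|\zeta^1|^4\le3\|\zeta^1\|_2^4$. By (2.4) and Cauchy–Schwarz, $\mathbb E(1-\chi)|\zeta^1|^2\le\frac16\|\zeta^1\|_2^2$. Since $F(z)z=0$, the triangle inequality now gives
$$\|\zeta^1\|_2/\sqrt6\le\|F^{1/2}\zeta^1\|_2\le\varepsilon+\|\zeta^0\|_2+\|\zeta^2\|_2 .$$
Squaring finishes the proof. ∎

### 4.2 Three unbiased bases

Let $h=h(G)\in\mathbb C^d$ be square integrable, with components $h^{(q)}$ of Hermite degree $q$. Its *energy* is
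$$\mathcal E(h)=\sum_qq\,\|h^{(q)}\|_2^2.$$
Let $\mathcal G$ be the Hilbert space with orthonormal basis the entries $G_{xj}$ and their conjugates. We use three standard facts from Gaussian analysis [22].

1. If $h$ is locally Lipschitz with square-integrable gradient, then $\mathcal E(h)=\mathbb E|\dot h|^2$. The dot denotes the derivative in the direction of an independent copy $\dot G$ of $G$.
2. Scalar functions of Hermite degree $q$ are identified isometrically with symmetric tensors in $\mathcal G^{\otimes q}$. Let $\mathcal G_\alpha$ be the span of the entries of $G_\alpha$ and their conjugates. The Hermite degree in $G_\alpha$ is the number of tensor factors lying in $\mathcal G_\alpha$.
3. For an entry $\xi$ of $G$, multiplication by $\bar\xi$ sends a symmetric $q$-tensor $f$ to $\sqrt q\,\iota_\xi f+\sqrt{q+1}\operatorname{Sym}(\bar\xi\otimes f)$. Here $\iota_\xi$ takes the component of the first factor along $\xi$.

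Fix $l$ and write $h=\sum_{\alpha\in\Omega_l}a_\alpha\otimes h_\alpha$. Decompose each $h_\alpha$ by (4.1) as a function of *its own* block $G_\alpha$, with the other blocks of $\Omega_l$ held fixed. This defines four mutually orthogonal projections,
$$h=\mathcal P_l^0h+\mathcal S_lh+\mathcal P_l^1h+\mathcal P_l^2h,$$
each of which preserves the total Hermite degree. The next lemma compares these decompositions for different bases.

**Lemma 7.** *Let $\mathcal E(h)<\infty$ and $\{l,l',l''\}=\{1,2,3\}$. Then*
$$\|\mathcal P_{l'}^2h\|_2^2+\|\mathcal P_{l''}^2h\|_2^2\le\|\mathcal P_l^0h\|_2^2+2\mu^{2/3}\mathcal E(h),\tag{4.2}$$
$$|\langle\mathcal S_1h,\mathcal S_2h\rangle|\le\frac4d\|G^*h\|_2^2+5\mu\bigl(\|h\|_2^2+\mathcal E(h)\bigr).\tag{4.3}$$

**Proof.** We first work in a fixed degree $q\ge1$, inside $\mathbb C^d\otimes\mathcal G^{\otimes q}$. Degree zero contributes nothing to the left-hand sides.

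Let $\Pi_\alpha=a_\alpha a_\alpha^*\otimes I_D$, and let $\pi_\alpha^{(i)}$ project the $i$th copy of $\mathcal G$ onto $\mathcal G_\alpha$. Put
$$\mathcal M_{l,i}=\sum_{\alpha\in\Omega_l}\Pi_\alpha\otimes\pi_\alpha^{(i)},\qquad1\le i\le q.$$
For fixed $l$, these are commuting projections. For $l\ne l'$ and $i\ne j$, the projections $\pi_\alpha^{(i)}\pi_\beta^{(j)}$ with $(\alpha,\beta)\in\Omega_l\times\Omega_{l'}$ are mutually orthogonal. So (2.1) gives
$$\|\mathcal M_{l,i}\mathcal M_{l',j}\|=\max_{\alpha,\beta}\|\Pi_\alpha\Pi_\beta\|=\mu .\tag{4.4}$$
This is the overlap estimate used for monogamy-of-entanglement games in [23].

We also need an elementary fact. For orthogonal projections,
$$E\preceq\sum_iE_i,\quad E'\preceq\sum_jE'_j\quad\Longrightarrow\quad\|EE'\|^2\le\sum_{i,j}\|E_iE_j'\|^2.\tag{4.5}$$
Indeed, $\|EE'\|^2=\|E'EE'\|\le\sum_i\|E_iE'\|^2$, and the same step applies to $E'$.

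*Proof of (4.2).* By Fact 2, $I-\mathcal P_l^0$ and $\mathcal P_l^2$ are the spectral projections of $\sum_i\mathcal M_{l,i}$ for the intervals $[1,\infty)$ and $[2,\infty)$, restricted to symmetric tensors. These spectral projections are dominated by $\sum_i\mathcal M_{l,i}$ and by $\sum_{j<j'}\mathcal M_{l,j}\mathcal M_{l,j'}$, respectively.

In a product $\mathcal M_{l,i}\mathcal M_{l',j}\mathcal M_{l',j'}$ with $j\ne j'$, one of $j,j'$ differs from $i$. Hence (4.4) and (4.5) give
$$\|(I-\mathcal P_l^0)\mathcal P_{l'}^2\|\le\min\{1,q^{3/2}\mu\}\le q\mu^{2/3}.$$
Since $\mathcal P^2_{l''}\preceq I-\mathcal P^0_{l''}$, this bound holds for the product of any two of the projections $I-\mathcal P_l^0$, $\mathcal P_{l'}^2$ and $\mathcal P_{l''}^2$. The norm of their sum equals that of the $3\times3$ block matrix of their products, which is at most $1+2q\mu^{2/3}$. Evaluate the sum on $h^{(q)}$ and add over $q$.

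*Proof of (4.3).* Let $g_1,\dots,g_r$ be the columns of $G$, viewed as elements of $\mathbb C^d\otimes\mathcal G$. In that space, let $\Theta_l$ project onto the span of all $\Pi_\alpha g_j$ with $\alpha\in\Omega_l$. Let $\Theta_0$ project onto the span of the $g_j$, so that $\Theta_0\preceq\Theta_l$.

The map $(A_j)\mapsto\sum_jA_jg_j$ is an isometry for the Frobenius norm. By (2.1), the matrices $\Pi_\alpha-I/m$ from different bases are orthogonal. Therefore
$$\Theta_1\Theta_2=\Theta_0.\tag{4.6}$$
Let $\Theta_{l,i}$ denote $\Theta_l$ acting on $\mathbb C^d$ and the $i$th copy of $\mathcal G$. For $l\ge1$, it is dominated by $\mathcal M_{l,i}$ and commutes with every $\mathcal M_{l,j}$. For $h$ of degree $q$, Fact 2 gives
$$\mathcal S_lh=\sum_iu_{l,i},\qquad u_{l,i}=\Theta_{l,i}\prod_{j\ne i}(I-\mathcal M_{l,j})\,h .$$
For fixed $l$, the $u_{l,i}$ are orthogonal. By (4.4) and Cauchy–Schwarz,
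$$\sum_{i\ne j}|\langle u_{1,i},u_{2,j}\rangle|\le q\mu\|h\|_2^2 .$$

By (4.6), each diagonal term equals $\langle\Theta_{0,i}u_{1,i},\Theta_{0,i}u_{2,i}\rangle$. Since $\Theta_{0,i}\preceq\mathcal M_{l',i}$ for $l'\ne l$, the bounds (4.4) and (4.5) give
$$\|\Theta_{0,i}(h-u_{l,i})\|_2=\Bigl\|\Theta_{0,i}\Bigl(I-\prod_{j\ne i}(I-\mathcal M_{l,j})\Bigr)h\Bigr\|_2\le\sqrt q\,\mu\|h\|_2 .$$
The diagonal terms thus contribute at most $2\sum_i\|\Theta_{0,i}h\|_2^2+2q^2\mu^2\|h\|_2^2$. When $q\mu\le1$, we conclude that
$$|\langle\mathcal S_1h,\mathcal S_2h\rangle|\le2\sum_i\|\Theta_{0,i}h\|_2^2+3q\mu\|h\|_2^2.\tag{4.7}$$
When $q\mu>1$, this inequality is trivial.

It remains to bound the sum in (4.7). Write $h(x)$ for the $x$th coordinate of $h$, and define, in degree $q$,
$$(\operatorname{div}h)_j=\sqrt q\sum_x\iota_{G_{xj}}h(x),\qquad1\le j\le r.$$
The vectors $g_j/\sqrt d$ are an orthonormal basis of the range of $\Theta_0$. By symmetry of the tensors,
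$$\sum_i\|\Theta_{0,i}h\|_2^2=\|\operatorname{div}h\|_2^2/d.$$
By Fact 3,
$$(G^*h-\operatorname{div}h)_j=\sqrt{q+1}\operatorname{Sym}\sum_x\bar G_{xj}\otimes h(x).$$
This has degree $q+1$ and squared norm at most $(q+1)\|h\|_2^2$. Extending $\operatorname{div}$ linearly to general $h$, we get
$$\|\operatorname{div}h\|_2^2\le2\|G^*h\|_2^2+2r\bigl(\|h\|_2^2+\mathcal E(h)\bigr).$$
Now add (4.7) over $q$ and use $r/d\le\mu^2/2$. ∎

**Lemma 8.** *Let $W=\Lambda+GG^*/d$. There is a numerical constant $C_1$ such that, whenever $\mathcal E(h)<\infty$,*
$$\|h\|_2^2\le C_1\bigl(\mathbb E\,h^*Wh+m^{-1/3}\mathcal E(h)\bigr).$$

**Proof.** Put $s_i=\sum_l\|\mathcal P_l^ih\|_2^2$ and $\varepsilon^2=\mathbb E\,h^*\Lambda h$. Apply Lemma 6 to each $h_\alpha$, conditionally on the other blocks of its basis, and sum over $\alpha\in\Omega$. This gives
$$s_0\le\tfrac32s_2+11\varepsilon^2,\qquad s_1\le18(\varepsilon^2+s_0+s_2).$$
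Summing (4.2) over $l$ gives
$$2s_2\le s_0+6m^{-1/3}\mathcal E(h).$$
The factor $2$ comes from having three bases, and it exceeds $\frac32$. Hence
$$s:=\sum_l\|h-\mathcal S_lh\|_2^2=s_0+s_1+s_2\le C\bigl(\varepsilon^2+m^{-1/3}\mathcal E(h)\bigr).$$
On the other hand,
$$2\operatorname{Re}\langle\mathcal S_1h,\mathcal S_2h\rangle=\|\mathcal S_1h\|_2^2+\|\mathcal S_2h\|_2^2-\|\mathcal S_1h-\mathcal S_2h\|_2^2\ge2\|h\|_2^2-3s .$$
Combine these two bounds with (4.3). Since $5\mu\le\frac12$, the term $5\mu\|h\|_2^2$ can be absorbed. ∎

### 4.3 Proof of Theorem 3

We apply Lemma 8 to the columns of $e^{-tW/2}$. Their energy is estimated as in the theory of matrix Poincaré inequalities [24]. Put
$$\phi(t)=\mathbb E\operatorname{tr}e^{-tW},\qquad\Gamma=\mathbb E[\dot W^2\mid G].$$
The matrix $W$ is a locally Lipschitz function of $G$, so the derivative exists almost everywhere.

We first bound $\Gamma$. Where $\chi(z)>0$, the pseudoinverse $z^+$ obeys $\|z^+\|\le K/\sqrt D$, and $\dot Q=-Q\dot zz^+-(Q\dot zz^+)^*$. Therefore
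$$\mathbb E[\dot Q^2\mid z]=\|z^+\|_F^2\,Q+(D-r)(z^+)^*z^+\preceq K^2I.$$
The cutoff $\chi$ is $K$-Lipschitz, so $\mathbb E[\dot F^2\mid z]\preceq CI$. The same bound holds for each of the three block-diagonal summands of $\Lambda$. For the summand $GG^*/d$, the corresponding quantity is $(\|G\|_F^2I+d\,GG^*)/d^2$. Since $(\sum_{i\le4}A_i)^2\preceq4\sum_iA_i^2$ for Hermitian matrices,
$$\Gamma\preceq C\bigl(1+\|G\|^2/d\bigr)I.\tag{4.8}$$

Next, let $\lambda_i$ be the eigenvalues of $W$. In an eigenbasis, the derivative of $e^{-tW/2}$ has entries $\dot W_{ij}$ times the divided differences of $\lambda\mapsto e^{-t\lambda/2}$. The square of such a divided difference is at most $\frac{t^2}8(e^{-t\lambda_i}+e^{-t\lambda_j})$. By Fact 1, the energies of the columns of $e^{-tW/2}$ sum to at most
$$\frac{t^2}4\,\mathbb E\operatorname{tr}\bigl(e^{-tW}\Gamma\bigr)\le Ct^2\bigl(\phi(t)+e^{-d}\bigr).$$
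Here we used (4.8), split according to whether $\|G\|\le K\sqrt d$, and applied (2.4) together with $\operatorname{tr}e^{-tW}\le d$.

On $V^\perp$ we have $W=\Lambda\preceq3I$. Hence $\phi(t)\ge e^{-3t}\ge e^{-d}$ for $0\le t\le d/3$. For such $t$, summing Lemma 8 over the columns gives
$$\phi(t)\le-C_1\phi'(t)+Ct^2m^{-1/3}\phi(t).$$
Choose $t_0=c\,m^{1/6}$ with $c$ small. Then $\phi'\le-\phi/(2C_1)$ on $[0,t_0]$, so $\phi(t_0)\le d\,e^{-t_0/(2C_1)}$. With $\gamma=1/(4C_1)$, Markov's inequality gives
$$\mathbb P\bigl(\lambda_{\min}(W)\le\gamma\bigr)\le e^{\gamma t_0}\phi(t_0)\le d\,e^{-\gamma t_0}.$$

Outside this event, $u^*\Lambda u=u^*Wu\ge\gamma|u|^2$ for all $u\perp V$. Since $\Lambda P=0$, this means $\Lambda\succeq\gamma P^\perp$. By (2.4), $\|G\|\le K\sqrt d$ except with probability $e^{-d}$. As $m>d/(4r)$, the total failure probability is at most (2.2). ∎

## 5. Discussion

For almost all pure states, restricting the experiment to nine Pauli settings costs only a constant factor, both in sensitivity to noise and in the number of copies. We have not optimized the constants or tested them numerically, and we do not know whether nine is the smallest possible number.

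In rank $r$, the optimal count of $O(r)$ bases is reached by Design A, which measures $\log_2r+O(1)$ qubits jointly. With Pauli settings alone, our bound is $O(r^{\log_23})$. This is independent of $n$, but we have not shown that $O(r)$ Pauli settings suffice. The probability bound (2.2) also gives nothing when $r$ is within a factor of order $n^6$ of $d$.

Finally, Theorem 4 is deterministic once (2.6) is known. It would be useful to verify that condition for specific families of states prepared in the laboratory.
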